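\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{\it Remark}
\numberwithin{equation}{section}
\def\pf{\noindent{\it Proof.} \ }
\def\qed{\hfill $\square$\medskip}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\T{{\mathbb T}}
\def\J{{\mathcal J}}
\def\one{{\boldsymbol 1}}
\def\ini{\operatorname{in}}
\def\dd{{\rm d}}

\title{On the similarity reductions of the lattice $q$-UC hierarchy:
their Weyl group action and the differential transcendence of their solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Periodic and homogeneous solutions of the lattice $q$-UC hierarchy obey equations of $q$-Painlev\'e type. We study these equations for all sets of time variables and all periods. Every time evolution is a translation in a birational and symplectic action of a product of two affine Weyl groups. When $q$ is transcendental over the parameters, we prove that a nontrivial evolution has no differential invariant beyond the symplectic form, even if derivatives in the times are allowed. It follows that a solution with algebraically independent components satisfies no algebraic differential equation. This applies in particular to the higher-order $q$-Painlev\'e VI equation.
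\end{abstract}

\section{Introduction}

Koike's universal characters \cite{koi} extend the Schur functions to pairs of partitions. Tsuda showed that they solve a system of bilinear $q$-difference equations, the {\it lattice $q$-UC hierarchy} ($q$-LUC), which contains the $q$-KP hierarchy. It has two families of times, indexed by sets $I$ and $J$, and its unknowns depend on two further integers. In \cite{t10} he gave its Lax formalism and studied the solutions that are homogeneous in the times and have periods $(M,N)$ in these integers. For $|I|=|J|=2$ he proved that one particular evolution is birational. This gave a higher-order analogue of the $q$-Painlev\'e VI equation ($q$-$P_{\rm VI}$) of Jimbo and Sakai \cite{js}. He left open whether a Weyl group governs the evolutions when $J\neq\emptyset$, as one does for the $q$-KP hierarchy with $J=\emptyset$ \cite{kny}.

The algebraic structure of such systems has since become much clearer. Okubo and Suzuki \cite{os} placed Tsuda's equation in an affine Weyl group generated by cluster mutations; see also \cite{mot,suz}. Park \cite{park} constructed the birational dynamics of the $q$-KP case with both kinds of times. Geometric $R$-matrices were understood as cluster transformations \cite{ilp}. They act on general dimer integrable systems \cite{gk,gr}, whose deautonomizations include $q$-Painlev\'e equations \cite{bgm}. Far less is known about the nature of the solutions. Irreducibility has been proved for certain second-order equations \cite{nn,nis}, and Casale and Davy \cite{cd} computed the Galois groupoid of the second discrete Painlev\'e equation by confluence. Differential transcendence has a complete theory for {\it linear} difference equations \cite{adh,hs}. We know of no published result of these kinds for the higher-order $q$-Painlev\'e systems.

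Here we prove such results for all similarity reductions of $q$-LUC. In Sect.~\ref{sect:bir} we construct the Weyl group action for arbitrary $(I,J,M,N)$, which answers Tsuda's question, and we compute the order of the dynamics. That section mostly adapts known constructions. The main results are in Sect.~\ref{sect:tr}. Theorem~\ref{thm:inv} says that the symplectic form is the only differential invariant of any nontrivial evolution. Theorem~\ref{thm:holder} deduces that {\it every} solution with algebraically independent components is differentially transcendental in all the essential times. We assume that $q$ is transcendental over the parameters. The parameters themselves may be special or resonant.

\section{Birational dynamics of the similarity reduction}
\label{sect:bir}

We regard $q$-LUC as an equation on the squares of a cubic lattice, with initial data on periodic paths. This gives the Weyl group action and a symplectic phase space.

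\subsection{Squares and paths}

Let $I\sqcup J=\{1,\dots,L\}$ with $L\geq2$. Put $\varepsilon_i=1$ for $i\in I$ and $\varepsilon_i=-1$ for $i\in J$, and let $T_i$ replace $t_i$ by $q^{\varepsilon_i}t_i$. With $\alpha=(1,0)$ and $\beta=(0,1)$, $q$-LUC is the following form of the Hirota--Miwa equation:
\begin{equation}\label{eq:bil}
t_iT_i(\tau_{p+\beta})T_j(\tau_{p+\alpha})-t_jT_j(\tau_{p+\beta})T_i(\tau_{p+\alpha})
=(t_i-t_j)T_iT_j(\tau_p)\tau_{p+\alpha+\beta}.
\end{equation}
Its {\it similarity reduction} \cite{t10} is defined by
\[
p=(p_1,p_2)\in\Z/M\Z\times\Z/N\Z,\qquad \tau_p(q{\boldsymbol t})=D_p\tau_p({\boldsymbol t}),
\]
where the constants $D_p\in\C^*$ satisfy $D_pD_{p+\alpha+\beta}=D_{p+\alpha}D_{p+\beta}$. The case $N=1$ is the $q$-KP hierarchy. We set
\[
d=\gcd(M,N),\quad \ell=\operatorname{lcm}(M,N),\quad \delta=|I|-|J|,\quad r=\gcd(d,\delta).
\]
The element $\theta=\beta-\alpha$ has order $\ell$, and its orbits are the classes of $p_1+p_2$ modulo $d$. Except in Corollary~\ref{cor:mero}, $q$ and the $t_i$ are indeterminates, and $K=\C(q,{\boldsymbol t})$.

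The operator $U_i=T_i^{\varepsilon_i}$ multiplies $t_i$ by $q$. For $x\in\Z^L$ write $U^x=\prod U_i^{x_i}$ and $\tau(x)=U^x\prod_{j\in J}T_j(\tau)$. Then $\tau(x+\one)=D\tau(x)$, where $\one=(1,\dots,1)$. Give the edge $\{x,x+e_i\}$ the label $q^{x_i}t_i$. Orient it towards $x+e_i$ if $i\in I$ and towards $x$ if $i\in J$. The {\it height} $|x|=\sum\varepsilon_ix_i$ increases by one along each oriented edge.

A unit square in the directions $i,j$ has a source $\tau^0$, two sides $\tau^i,\tau^j$ and a sink $\tau^{ij}$. Let $z$ be its $j$-label divided by its $i$-label. Then (\ref{eq:bil}) reads
\begin{gather}
P_p-zQ_p=(1-z)Z_p,\label{eq:sq}\\
P_p=\tau^i_{p+\beta}\tau^j_{p+\alpha},\quad Q_p=\tau^j_{p+\beta}\tau^i_{p+\alpha},\quad Z_p=\tau^{ij}_p\tau^0_{p+\alpha+\beta}.\nonumber
\end{gather}

\begin{lem}\label{lem:sq}
Equation (\ref{eq:sq}) determines each corner rationally from the other three. At $z=0$ and $z=\infty$ these solutions become the monomial ones given by $P=Z$ and $Q=Z$. The equations on the six faces of a cube are consistent.
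\end{lem}

\pf
The first two claims are clear for the source and the sink. To solve for the side $\tau^j$, put $\rho_p=\tau^j_p/\tau^i_p$ and $F_p=Z_p/(\tau^i_{p+\alpha}\tau^i_{p+\beta})$. The equation becomes $\rho_{p+\alpha}-z\rho_{p+\beta}=(1-z)F_p$. Its unique solution is
\begin{equation}\label{eq:side}
\frac{P_p}{Z_p}=\frac{\rho_{p+\alpha}}{F_p}=\frac{1-z}{1-z^\ell}\,\Delta_p(z),\qquad
\Delta_p(z)=\sum_{h=0}^{\ell-1}\frac{F_{p+h\theta}}{F_p}\,z^h,
\end{equation}
which has the stated limits.

On a cube with labels $t_i,t_j,t_k$, compute $\tau^{ij},\tau^{ik},\tau^{jk}$ from $\tau^0,\tau^i,\tau^j,\tau^k$. By the Desnanot--Jacobi identity, the face with source $\tau^k$ gives
\[
\tau^{ijk}_p=\frac{\det\bigl(t_h^2\tau^h_{p+2\beta},\ t_h\tau^h_{p+\alpha+\beta},\ \tau^h_{p+2\alpha}\bigr)_{h=i,j,k}}
{(t_i-t_j)(t_i-t_k)(t_j-t_k)\,\tau^0_{p+\alpha+2\beta}\tau^0_{p+2\alpha+\beta}}.
\]
This is symmetric in $i,j,k$.
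\qed

A {\it path} is a map $\gamma:\Z\to\Z^L$ with steps $\gamma(a)-\gamma(a-1)\in\{e_1,\dots,e_L\}$ and with $\gamma(a+L)=\gamma(a)+\one$. Let $\T_\gamma$ be the torus with coordinates $\tau_p(\gamma(a))$, $0\leq a<L$. The two steps at $\gamma(a)$ span a square. The {\it flip at $a$} replaces $\gamma(a)$ by the opposite corner of this square, and does the same at all translates by $\Z\one$. By Lemma~\ref{lem:sq} it defines a birational map $R(z):\T_\gamma\dashrightarrow\T_{\gamma'}$.

We call the vertex $a$ {\it even} if its two steps have the same sign $\varepsilon$, so that it is a side of the square. Otherwise it is the source or the sink, and we call it {\it odd}. Even and odd flips are $\tau$-function forms of the geometric $R$-matrix and of a product of commuting mutations; {\it cf}. \cite{ilp,kny,park}.

\subsection{Weyl group action}

Number the indices so that $I=\{1,\dots,\iota\}$, and put $\tau^{[a]}=\tau(e_1+\dots+e_a)$. Consider the group
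\[
\widetilde W=\Z^L\rtimes({\mathfrak S}_I\times{\mathfrak S}_J)
=\widetilde W(A^{(1)}_{|I|-1})\times\widetilde W(A^{(1)}_{|J|-1}).
\]
It acts on $\Z^L$. It is generated by the transpositions $s_a=(a,a+1)$, $a\neq\iota$, and by
\[
\pi_I=U_1s_1\cdots s_{\iota-1},\qquad \pi_J=U_{\iota+1}s_{\iota+1}\cdots s_{L-1}.
\]
If $I$ or $J$ is empty, the corresponding factor is omitted.

\begin{thm}\label{thm:weyl}
Indeterminate data on any path extend uniquely to a solution of the reduced hierarchy. The field of this solution carries an action of $\widetilde W$, in which $w(\tau(x))=\tau(wx)$ and the labels of edges are transformed likewise. In particular every $T_i$ is birational, and
\[
T_i=s_{i-1}\cdots s_1\pi_Is_{\iota-1}\cdots s_i\quad(i\in I),\qquad
T_j^{-1}=s_{j-1}\cdots s_{\iota+1}\pi_Js_{L-1}\cdots s_j\quad(j\in J).
\]
\end{thm}

\pf
The flips and the reindexing $a\mapsto a+1$ generate a simply transitive action of the extended affine symmetric group $\Z^L\rtimes{\mathfrak S}_L$ on the set of paths. We check that the birational maps satisfy the defining relations of this group. Only the braid relation, for $L\geq3$, is not immediate.

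That relation concerns the six paths joining two opposite corners of a cube. By Lemma~\ref{lem:sq}, the solutions on the cube are freely parametrized by $(\tau^0,\tau^i,\tau^j,\tau^k)$. Exchanging one vertex at a time across a face, we can pass birationally to $(\tau^0,\tau^i,\tau^{ij},\tau^{ijk})$ or to $(\tau^k,\tau^0,\tau^i,\tau^{ij})$. So the six paths are charts of one variety, and going round them gives the identity. For $L=3$ the two ends are tied by $D$. The identity survives this specialization because each flip is birational on $\T_\gamma$.

Hence all the fields $K(\T_\gamma)$ are canonically identified. Paths with the same $\gamma(0)=x$ differ by flips at $1,\dots,L-1$, so $\tau(x)$ is well defined. Every square occurs in some flip, so we have a solution, and it is clearly unique. An element of $\widetilde W$ sends paths to paths and preserves the orientations. By uniqueness it defines an automorphism of the field. The formulas for $T_i$ are identities in $\widetilde W$.
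\qed

The generators are explicit. The reflection $s_a$ exchanges $t_a$ and $t_{a+1}$ and changes only $\tau^{[a]}$, by (\ref{eq:side}). The element $\pi_I$ sends $(t_1,\dots,t_\iota)$ to $(t_2,\dots,t_\iota,qt_1)$. It sends $\tau^{[a]}$ to $\tau^{[a+1]}$ for $a<\iota$ and to $\hat\tau^{[a]}$ for $a\geq\iota$, where $\hat\tau^{[L]}=D\tau^{[1]}$ and
\[
\hat\tau^{[a-1]}_p=\frac{qt_1\hat\tau^{[a]}_{p+\beta}\tau^{[a-1]}_{p+\alpha}-t_a\tau^{[a-1]}_{p+\beta}\hat\tau^{[a]}_{p+\alpha}}{(qt_1-t_a)\tau^{[a]}_{p+\alpha+\beta}}\qquad(a\in J).
\]
The element $\pi_J$ sends $(t_{\iota+1},\dots,t_L)$ to $(t_{\iota+2},\dots,t_L,qt_{\iota+1})$. It sends $\tau^{[a]}$ to $\tau^{[a+1]}$ for $\iota\leq a<L$ and to $\check\tau^{[a]}$ for $a\leq\iota$, where $\check\tau^{[\iota]}=\tau^{[\iota+1]}$ and
\[
\check\tau^{[a-1]}_{p+\alpha+\beta}=\frac{t_a\check\tau^{[a]}_{p+\beta}\tau^{[a-1]}_{p+\alpha}-t_{\iota+1}\tau^{[a-1]}_{p+\beta}\check\tau^{[a]}_{p+\alpha}}{(t_a-t_{\iota+1})\tau^{[a]}_p}\qquad(a\in I).
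\]
The evolution treated in \cite[Sect.~3.4]{t10} is $\pi_I^2$ with $|I|=|J|=2$.

\subsection{Symplectic form and order}

We use the two-form familiar from cluster algebras \cite{fg,gsv}. Let $X$ and $X'$ be the logarithms of the $\tau$-functions at the tail and the head of an oriented edge. Put
\[
\Omega=\sum_p\Bigl\{(\dd X_{p+\alpha}-\dd X_{p+\beta})\wedge\dd X'_p
+\tfrac12\dd X_{p+\beta}\wedge\dd X_{p+\alpha}
+\tfrac12\dd X'_{p+\beta}\wedge\dd X'_{p+\alpha}\Bigr\}.
\]
Let $\omega_\gamma$ be the sum of $\varepsilon_i\Omega$ over $L$ consecutive steps of $\gamma$, where $i$ is the direction of the step.

\begin{lem}\label{lem:form}
If $z$ is treated as a variable, a flip satisfies
\[
R(z)^*\omega_{\gamma'}=\omega_\gamma\pm\dd\log z\wedge\dd H,\qquad H=\sum_p\log(P_p/Z_p).
\]
\end{lem}

\pf
Shifting the summation index, we find
\[
\sum_p\dd\log P_p\wedge\dd\log Q_p=\sum_p\bigl(\dd X^i_{p+\beta}\wedge\dd X^i_{p+\alpha}-\dd X^j_{p+\beta}\wedge\dd X^j_{p+\alpha}\bigr).
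\]
In the same way, $\sum_p\dd\log(Q_p/P_p)\wedge\dd\log Z_p$ is the signed sum of the first terms of $\Omega$ round the square. Hence
\[
\sum_p\dd\log\frac{P_p}{Z_p}\wedge\dd\log\frac{Q_p}{Z_p}=\Omega_{0,i}+\Omega_{i,ij}-\Omega_{0,j}-\Omega_{j,ij},
\]
which is, up to sign, the change of $\omega$. By (\ref{eq:sq}), the functions $P_p/((1-z)Z_p)$ and $-zQ_p/((1-z)Z_p)$ add up to $1$. So the wedge product of their logarithmic differentials vanishes. Sum this over $p$ and use $\prod P_p=\prod Q_p$. The left-hand side above then equals $\dd\log z\wedge\dd H$.
\qed

Let $v_{a,p}$ be the vector field $\partial/\partial\log\tau_p(\gamma(a))$ on $\T_\gamma$. From the definition of $\omega_\gamma$,
\begin{equation}\label{eq:contr}
\omega_\gamma(v_{a,p},\cdot)=\pm\begin{cases}
\dd\log(F_{p-\alpha}/F_{p-\beta})&\text{if the vertex is the side }\tau^i,\\
\dd\log(Q_p/P_p)&\text{if it is the sink},\\
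\dd\log(Q_{p-\alpha-\beta}/P_{p-\alpha-\beta})&\text{if it is the source}.
\end{cases}
\end{equation}
Define the {\it level} of $(a,p)$ as $p_1+p_2+|\gamma(a)|\in\Z/d\Z$. The flips and the terms of $\Omega$ relate only coordinates of equal level, and $a\mapsto a+L$ adds $\delta$ to the level. So everything splits into $r$ independent factors, indexed by the level $c$ modulo $r$.

Let $Y^c_\gamma$ be the quotient of the $c$-th factor of $\T_\gamma$ by the subtorus tangent to $\ker\omega_\gamma$. It is a symplectic torus, and we call it the {\it phase space}. By Lemma~\ref{lem:form}, the flips and their monomial limits descend to symplectic birational maps of the phase spaces. By (\ref{eq:side}) and (\ref{eq:contr}), all the ratios $P_p:Q_p:Z_p$ are functions on them.

\begin{prop}\label{prop:dim}
Each $Y^c_\gamma$ has dimension
\[
2g=2+\frac{L(MN-d)-M\gcd(N,\delta)-N\gcd(M,\delta)}{r}.
\]
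\end{prop}

\pf
Decompose a vector $(X_{a,p})$ into Fourier modes $X_a\xi^{p_1}\eta^{p_2}$ with $\xi^M=\eta^N=1$. By (\ref{eq:contr}), the modes with $\xi=\eta$ lie in the kernel. For $\xi\neq\eta$, the kernel is given by $X_{a-1}=X_{a+1}$ at odd vertices and by $X^{ij}+\xi\eta X^0=(\xi+\eta)X^i$ at even ones. This second-order recurrence has the general solution
\begin{equation}\label{eq:ker}
X_a=A\,\xi^{|\gamma(a)|}+B\,\eta^{|\gamma(a)|}.
\end{equation}
It has period $L$ exactly when $A(\xi^\delta-1)=B(\eta^\delta-1)=0$. The rank of $\omega_\gamma$ is therefore
\[
L(MN-d)-\bigl(N\gcd(M,\delta)-r\bigr)-\bigl(M\gcd(N,\delta)-r\bigr).
\]
The shift $p\mapsto p+\alpha$ permutes the $r$ factors transitively.
\qed

\begin{center}
\small{\bf Table 1}. Orders of some reductions\\[2pt]
\normalsize
\begin{tabular}{|c|c||c|l|}
\hline
$(M,N)$&$(|I|,|J|)$&$2g$&system\\ \hline
$(M,1)$&$(2,0)$&$M-\gcd(M,2)$&$q$-$P(A^{(1)}_{M-1})$\\ \hline
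$(M,1)$&$(L,0)$&$(L-1)(M-1)+1-\gcd(L,M)$&type $(L,M)$ of \cite{kny}\\ \hline
$(3,3)$&$(3,0)$&$2$&$q$-$P(E_6^{(1)})$\\ \hline
$(M,N)$&$(2,2)$&$2(\ell-1)$&higher-order $q$-$P_{\rm VI}$\\ \hline
\end{tabular}
\end{center}

\begin{remark}[Tsuda's variables]\rm
For $|I|=|J|=2$, take a path with alternating signs and put $w_p=\tau_{p+\alpha}/\tau_{p+\beta}$. The variables $f,g$ of \cite[Sect.~3.4]{t10} are $w(\gamma(3))/w(\gamma(1))$ and $w(\gamma(2))/w(\gamma(0))$. By (\ref{eq:contr}) they generate the character lattice of $\prod_cY^c_\gamma$. So each single $T_i$ acts birationally on $f$ and $g$.
\end{remark}

\section{Differential invariants and transcendence}
\label{sect:tr}

Fix $\nu\in\Z^L$ that is not a multiple of $\one$, and consider the evolution $T=U^\nu$. These are all the nontrivial evolutions, since $U^{\one}$ only rescales the times. We assume $g>0$, as otherwise there is nothing to prove. We state the two main theorems and derive the second from the first. The rest of the section proves the first.

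\subsection{Main results}

Fix a linear subspace $\Sigma\subset\C^L$ with $\one\notin\Sigma$. The direction $\one$ must be excluded because the dynamics involves only ratios of the $t_i$. A {\it frame} on $Y^c_\gamma$ is a germ
\[
\vartheta:(\Sigma\times\C^{2g},0)\longrightarrow Y^c_\gamma,\qquad(u,w)\longmapsto\vartheta(u,w),
\]
which is symplectic in $w$ for each $u$. One may think of a general solution at the time ${\boldsymbol t}e^u$, depending on canonical constants of integration $w$.

In logarithmic coordinates, the $k$-jets of frames ($k\geq1$) form the product of $Y^c_\gamma$ with a connected algebraic group, an extension of ${\rm Sp}_{2g}$ by a unipotent group. At a jet based at $y$, the tangent space is spanned by the prolongations of the Hamiltonian vector fields of germs of functions at $(0,y)\in\Sigma\times Y^c_\gamma$. Only the $(k+1)$-jet of such a germ matters.

Fix $k,n\geq1$. Let $\J_\gamma$ be the product of these jet spaces over all $c\in\Z/r\Z$, each taken $n$ times. A symplectic map $f({\boldsymbol t};\cdot)$ acts on frames by $\vartheta\mapsto f({\boldsymbol t}e^u;\vartheta(u,w))$. The flips thus identify all the fields $K(\J_\gamma)$ with a single field $\mathcal L$. We write $\Phi_\gamma$ for the expression of $\Phi\in\mathcal L$ in the chart $\gamma$. The shifts act on $\mathcal L$ by
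\begin{equation}\label{eq:shift}
(U^x\Phi)_{\gamma+x}({\boldsymbol t};\cdot)=\Phi_\gamma(q^x{\boldsymbol t};\cdot),
\end{equation}
where $\J_{\gamma+x}$ is identified with $\J_\gamma$ by translation.

\begin{thm}\label{thm:inv}
For all $I,J,M,N,D$ and all $\nu,\Sigma,k,n$ as above, every element of $\mathcal L$ fixed by $T$ belongs to $K$.
\end{thm}

\begin{remark}\rm
For $\Sigma=0$ this says that the Galois groupoid \cite{gra,mal} of $T$ along the phase space is the whole symplectic groupoid. In particular $T$ has no first integral outside $K$, so no conserved quantity lowers the order in Proposition~\ref{prop:dim}. Nor does it preserve a proper nonzero rational distribution or a nonzero rational vector field on a phase space. Indeed, the coordinates of such an object in the frame would be invariants outside $K$.
\end{remark}

Replacing $T$ by a power if necessary, suppose for the next two statements that $r$ divides $|\nu|$. Then $T$ preserves each level. On $Y=Y^c_\gamma$ it is a system of order $2g$,
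\begin{equation}\label{eq:sys}
T(y)=f({\boldsymbol t};y).
\end{equation}
Let ${\mathcal F}\supset K$ be a field to which $T$ and the derivations $\sum u_it_i\partial/\partial t_i$, for $u$ in a basis of $\Sigma$, extend as commuting operators.

\begin{thm}\label{thm:holder}
Let $y^{(1)},\dots,y^{(n)}\in Y({\mathcal F})$ be solutions of (\ref{eq:sys}) whose $2gn$ coordinates are algebraically independent over $K$. Then these coordinates and all their partial derivatives along $\Sigma$, of all orders, are algebraically independent over $K$.
\end{thm}

\pf
Order the vectors $\partial^\mu\log y^{(i)}\in{\mathcal F}^{2g}$, $|\mu|\geq1$, so that $|\mu|$ does not decrease. Suppose the theorem fails. Let ${\bf x}=\partial^\mu\log y^{(i)}$ be the first vector whose coordinates are algebraically dependent over the field $E$ generated by $K$, the solutions and the earlier vectors.

The generators of $E$ are independent, and $T$ acts on them by the chain rule. So $E$ is a $T$-stable subfield of $\mathcal L$ for large $k$, generated by coordinates of the jets of $\vartheta(u,0)$. Moreover $T{\bf x}=A{\bf x}+{\bf b}$, where $A$ is the logarithmic Jacobian matrix of $f$ at $y^{(i)}$ and ${\bf b}\in E^{2g}$. In $\mathcal L$ we also have the free jet coordinate ${\bf X}$ corresponding to ${\bf x}$, and the matrix $\Gamma=\partial_w\log\vartheta(0,0)$ of the $i$-th frame. They satisfy
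\[
T{\bf X}=A{\bf X}+{\bf b},\qquad T\Gamma=A\Gamma,
\]
and $\Gamma$ is a generic symplectic basis over $E({\bf X})$. The locus ${\mathcal Z}$ of ${\bf x}$ over $E$ is a proper subvariety of affine $2g$-space, and it is stable under this action of $T$.

If $\dim{\mathcal Z}>0$, its points at infinity form a nonempty proper subvariety ${\mathcal Z}_\infty\subset{\mathbb P}^{2g-1}$. The ratios of the coefficients of the Chow form of $\Gamma^{-1}{\mathcal Z}_\infty$ are fixed by $T$. By Theorem~\ref{thm:inv} they lie in $K$, so $\Gamma^{-1}{\mathcal Z}_\infty$ does not depend on $\Gamma$. This is impossible, because ${\rm Sp}_{2g}$ is transitive on ${\mathbb P}^{2g-1}$.

If $\dim{\mathcal Z}=0$, the barycentre ${\bf x}_0\in E^{2g}$ of its geometric points satisfies $T{\bf x}_0=A{\bf x}_0+{\bf b}$. Then $\Gamma^{-1}({\bf X}-{\bf x}_0)$ is fixed by $T$ and depends on ${\bf X}$. This again contradicts Theorem~\ref{thm:inv}.
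\qed

\begin{cor}\label{cor:mero}
Let $q,t^0_1,\dots,t^0_L\in\C$ be algebraically independent over $\Q(D)$, and put $t_i=t_i^0t^{\nu_i}$. Let $y(t)$ be a meromorphic solution of (\ref{eq:sys}) on a domain in $\C^*$ stable under $t\mapsto q^{\pm1}t$. If its $2g$ coordinates are algebraically independent over $\C(t)$, then so are these coordinates together with all their derivatives.

The hypothesis holds if, at one point $t$, the $2g+1$ numbers $t,y(t)$ are algebraically independent over $\Q(D,q,{\boldsymbol t}^0)$.
\end{cor}

\pf
Take $\Sigma=\C\nu$. Theorem~\ref{thm:inv} holds a fortiori over $\Q(D)(q,{\boldsymbol t})$. It persists when we adjoin a transcendental constant to the base field: write an invariant as a reduced fraction in that constant with monic denominator, and its coefficients are invariant. It also persists under a $T$-stable algebraic extension, because the minimal polynomial of an invariant has invariant coefficients. So it holds over $\C(t)$, and the proof of Theorem~\ref{thm:holder} applies.

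In particular the map $(t,y)\mapsto(qt,f)$ has no nonconstant rational invariant. By the theorem of Amerik and Campana \cite{ac}, a dominant rational map with this property has a Zariski dense orbit through every point outside a countable union of proper subvarieties. Applying an automorphism of $\C$, we see that the same holds at every point that is generic over the field of definition. The graph of $y$ contains such an orbit.
\qed

\begin{remark}\rm
Some hypothesis on the solution is needed, as the rational solutions built from universal characters show. We do not classify the solutions of smaller transcendence degree. Some hypothesis on $q$ is also needed, since for $q=1$ the spectral curve supplies first integrals; {\it cf}. \cite{gk}. Our proof does not cover algebraic $q$, nor parameters such as $D_p=q^m$ with $m\neq0$.
\end{remark}

\subsection{The limit $q\to0$}

To prove Theorem~\ref{thm:inv} we compare the leading terms of an invariant in the far past and in the far future. This is a nonlinear counterpart of the way a connection matrix generates the Galois group of a linear $q$-difference equation \cite{eti}. The use of a degeneration is in the spirit of \cite{cd}.

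For $\lambda\in{\mathbb R}^L$, give the monomial $q^{b_0}{\boldsymbol t}^b$ the weight $b_0+b\cdot\lambda$. Write a nonzero element of $K(\J_\gamma)$ as a quotient of polynomials in $q,{\boldsymbol t}$ with coefficients in $\C(\J_\gamma)$. Its {\it initial form} $\ini_\lambda$ is the quotient of their parts of lowest weight. For a flip with parameter $z$,
\begin{equation}\label{eq:ini}
\ini_\lambda\bigl(R(z)^*\Phi\bigr)=R(z_\lambda)^*\ini_\lambda\Phi,
\end{equation}
where $z_\lambda$ is $0$, $z$ or $\infty$ according as the weight of $z$ is positive, zero or negative. Indeed, $R(0)$ and $R(\infty)$ are isomorphisms. So the pull-back of a nonzero coefficient is a function of $z$ that is regular and nonzero at $0$ and $\infty$. Distinct monomials of lowest weight cannot cancel, because each $R(z_\lambda)^*$ is injective. Note that $R(0)$ and $R(\infty)$ do not involve $u$.

Renumber the indices so that $\nu_1\leq\dots\leq\nu_L$; the signs $\varepsilon_i$ may now come in any order. Let $\gamma_0$ be the path with $\gamma_0(a)=e_1+\dots+e_a$ for $0\leq a\leq L$.

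We say that the step from $x$ to $x+e_i$ crosses the {\it strip} $(i,x_i)$. A path lists all the strips in a linear order. A flip interchanges two strips $(i,\kappa),(j,\kappa')$, together with their translates, and has the parameter $(q^{\kappa'-\kappa}t_j/t_i)^{\pm1}$. Call this pair {\it resonant} if $\kappa=\kappa'$. By the theory of reduced words, two paths can be joined, up to reindexing, by flips that interchange only pairs which the two paths order differently.

Suppose that $|\lambda_i-\lambda_j|<1$ for all $i,j$. Then a nonresonant flip degenerates to a monomial map independent of $\lambda$. Let $x_1\geq\dots\geq x_L$. For $i<j$, the paths $\gamma_0$ and $\gamma_0+x$ order $(i,\kappa)$ and $(j,\kappa')$ differently exactly when
\[
0<\kappa-\kappa'\leq x_i-x_j.
\]
So the change of chart from $\gamma_0$ to $\gamma_0+x$ degenerates to a monomial map, which we denote by ${\mathcal M}_x:\J_{\gamma_0}\to\J_{\gamma_0}$. Translation by another weakly decreasing vector keeps $\kappa-\kappa'$ positive. Hence ${\mathcal M}_{x+x'}={\mathcal M}_x{\mathcal M}_{x'}$ for weakly decreasing $x,x'$.

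Next consider a line $\lambda(\sigma)=\lambda^0+\sigma\nu$ with $\lambda_1(\sigma)>\dots>\lambda_L(\sigma)$ for $\sigma\ll0$. We take $1,\lambda^0_1,\dots,\lambda^0_L$ linearly independent over $\Q$. Ordering the directions by decreasing $\lambda_i(\sigma)$ defines a path through $0$. As $\sigma$ increases, we obtain paths $\gamma_0,\gamma_1,\dots,\gamma_\Lambda$.

The path $\gamma_h$ arises from $\gamma_{h-1}$ by a resonant flip $R_h$, at a vertex $a_h\in[1,L-1]$ and at a time $\sigma_h$. Every pair $i<j$ with $\nu_i<\nu_j$ is interchanged exactly once. We regard $R_h$ as a function of $z=t_j/t_i$. The weight of $z$ is negative for $\sigma<\sigma_h$ and positive for $\sigma>\sigma_h$. We can choose $\lambda^0$ so that:
\begin{itemize}
\item[(i)] each set $A_h=\{a_1,\dots,a_h\}$ is an interval, and $A_\Lambda=[1,L-1]$;
\item[(ii)] all the $\sigma_h$ are interior to a compact interval $S$ on which $|\lambda_i-\lambda_j|<1$.
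\end{itemize}
For (i), take $i$ with $\nu_i<\nu_{i+1}$. Choose the graphs of the $\lambda_j(\sigma)$ in the order $j=i,i+1,\dots,L,i-1,\dots,1$. Put each new graph so far below the earlier ones (if $j>i+1$) or above them (if $j<i$) that it meets them only after all their mutual crossings. For (ii), multiply $\lambda^0$ by a small positive rational number.

Finally put $B_h=R_{h-1}(0)\circ\dots\circ R_1(0)$.

\begin{lem}\label{lem:wall}
Let $\Phi\neq0$ be fixed by $T$. For a large integer $m_1$, put $\Psi=U_1^{m_1}\Phi$ and $\Psi'=U_1\Psi$. There are nonzero $\psi,\psi'\in\C(\J_{\gamma_0})$ with the following properties.
\begin{itemize}
\item[\rm(a)] For $\sigma\in S$, the form $\ini_{\lambda(\sigma)}\Psi_{\gamma_0}$ is $\psi$ times a monomial in $q,{\boldsymbol t}$ that is independent of $\sigma$. The same holds for $\Psi'$ and $\psi'$.
\item[\rm(b)] $\psi'={\mathcal M}_{e_1}^*\psi$.
\item[\rm(c)] For every $h$ there is $\psi_h\in\C(\J_{\gamma_h})$ with $\psi=B_h^*R_h(z)^*\psi_h$ identically in $z$. The same holds for $\psi'$.
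\end{itemize}
\end{lem}

\pf
Put $x=m_1e_1-m\nu$ with $m>0$. This vector is weakly decreasing, and $\Psi=U^x\Phi$. By (\ref{eq:shift}), the initial form of $\Psi_{\gamma_0+x}$ is determined by the lowest terms of $\Phi_{\gamma_0}$ for the weight $\lambda(\sigma)+x$. The quotient $q^{b_0}{\boldsymbol t}^b\neq1$ of two monomials occurring in $\Phi_{\gamma_0}$ has the weight
\[
(\sigma-m)\,b\cdot\nu+m_1b_1+(b_0+b\cdot\lambda^0).
\]
For $m\gg m_1\gg0$, its sign is that of the first nonzero number among $-b\cdot\nu$, $b_1$ and $b_0+b\cdot\lambda^0$. The last of these never vanishes. So the initial form is a monomial times a function $\varphi\in\C(\J_{\gamma_0})$. Neither depends on $\sigma$, and $\varphi$ is the same for $m_1$ and $m_1+1$. By (\ref{eq:ini}), (a) holds with $\psi={\mathcal M}_x^*\varphi$ and $\psi'={\mathcal M}_{x+e_1}^*\varphi$. This gives (b).

The entries of $\nu$ decrease weakly along $\gamma_\Lambda$. Hence $\gamma_\Lambda$ and $\gamma_\Lambda+m\nu$ order all resonant pairs alike. Since $\Psi=U^{m\nu}\Psi$, the same argument shows that $\ini_{\lambda(\sigma)}\Psi_{\gamma_\Lambda}$ is a monomial times some $\psi_+\in\C(\J_{\gamma_\Lambda})$, both independent of $\sigma\in S$.

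Now apply (\ref{eq:ini}) to $R_1,\dots,R_\Lambda$. If $\sigma$ differs from all the $\sigma_h$, every flip degenerates to a monomial map. So the monomials in the charts $\gamma_0$ and $\gamma_\Lambda$ coincide. At $\sigma=\sigma_h$ we then get
\[
\psi=B_h^*\,R_h(z)^*\,R_{h+1}(\infty)^*\cdots R_\Lambda(\infty)^*\psi_+.
\]
This is (c). The argument for $\Psi'$ is identical.
\qed

\subsection{Hamiltonians of a flip}

Consider a resonant flip at the vertex $a$ of $\gamma$, and let $z$ be again the parameter in (\ref{eq:sq}). Its {\it roots} are the functions $P_p/Q_p$ if $a$ is odd, and the zeros of the polynomials $\Delta_p(z)$ if $a$ is even. Each root $\zeta$ is a nonvanishing algebraic function on one of the $Y^c_\gamma$. By (\ref{eq:sq}) and (\ref{eq:side}), the function $H$ of Lemma~\ref{lem:form} is
\begin{equation}\label{eq:H}
H(z)=(\text{a function of }z)\pm\sum_\zeta\log(1-z/\zeta),
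\end{equation}
where the roots are counted with multiplicity. The product of the roots that belong to a given $Y^c_\gamma$ is constant, because it telescopes along the orbits of $\theta$.

We identify the tangent and cotangent spaces of the phase space by $\omega$. For a set $A$ of at most $L-1$ consecutive integers and $c\in\Z/d\Z$, let $V_{A,c}$ be the span of the images of the $v_{a,p}$ of level $c$ with $a\in A$. A family of functions with nonzero differentials at a point is {\it connected} there if the graph joining two functions with nonzero Poisson bracket is connected.

\begin{lem}\label{lem:roots}
At a generic point, the following holds. If $a$ is odd, each $v_{a,p}$ is proportional to the differential of a root. If $a$ is even and $V_{\{a\},c}\neq0$, this space is spanned by the differentials of a connected family of roots.
\end{lem}

\pf
The odd case, and the even case with $\ell=2$, follow from (\ref{eq:contr}). Let $a$ be even and $\ell\geq3$. For a suitable $p$, the space $V_{\{a\},c}$ is spanned by the differentials of the coefficients of $\Delta_p$. It suffices to find one point where the zeros of $\Delta_p$ are simple and form a connected family, since these conditions are Zariski open.

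Write $F^h=F_{p+h\theta}$. By (\ref{eq:contr}), a linear relation among the $\dd\log(F^h/F^0)$ corresponds to a vector of $\ker\omega$ supported on the vertex $a$. If $L\geq3$, this vector vanishes at two consecutive vertices. By (\ref{eq:ker}) it has only modes with $\xi=\eta$, and the relation is trivial. If $L=2$, formula (\ref{eq:ker}) allows in addition only the modes $\xi=-\eta$. So the only possible relation is $\sum(-1)^h\dd\log F^h=0$, with $\ell$ even.

A strictly concave sequence $f_0,\dots,f_{\ell-1}$ can be made to satisfy $\sum(-1)^hf_h=0$ by adding a linear sequence. Hence there is a real one-parameter subgroup of the phase space that multiplies $F^h/F^0$ by $e^{\varrho(f_h-f_0)}$, with $(f_h)$ strictly concave. As $\varrho\to+\infty$, the zeros of $\Delta_p$ are
\[
\zeta_h=-\frac{F^{h-1}}{F^h}\,(1+o(1))\qquad(1\leq h\leq\ell-1),
\]
locally uniformly, and hence together with logarithmic derivatives. They are simple. The bracket $\{\log\zeta_h,\log\zeta_{h+1}\}$ tends to $\pm\omega(v_{a,p'},v_{a,p'+\theta})$ for some $p'$, and this is $\pm1$ because $\ell\geq3$.
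\qed

\begin{lem}\label{lem:lie}
Let $\mathfrak h$ be a Lie algebra of germs of functions at $(0,y)\in\Sigma\times Y$, under the Poisson bracket along $Y$. Let $\{\phi_b\}$ be a connected family of germs vanishing at $(0,y)$, with nonzero differentials along $Y$. Suppose that their differentials span $W=\Sigma^*\oplus T_y^*Y$, and that $\mathfrak h$ contains all their positive powers. Then every jet of a function vanishing at $(0,y)$ is the jet of an element of $\mathfrak h$.
\end{lem}

\pf
Let ${\mathfrak h}_m\subset{\rm Sym}^mW$ consist of the terms of degree $m$ of those elements of $\mathfrak h$ that vanish to order at least $m$. We must show that ${\mathfrak h}_m={\rm Sym}^mW$ for all $m\geq1$. Put $l_b=\dd\phi_b$, so that $l_b^m\in{\mathfrak h}_m$. The case $m=1$ is clear. For $m=2$ we use
\[
\{l_al_b,l_c^2\}=2\{l_b,l_c\}\,l_al_c+2\{l_a,l_c\}\,l_bl_c.
\]
Taking $a=b$ gives $l_bl_c\in{\mathfrak h}_2$ for adjacent $b,c$. Induction along the graph then gives all the products $l_al_c$. So ${\mathfrak h}_2={\rm Sym}^2W$.

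This algebra preserves every ${\mathfrak h}_m$. Since $l_b\notin\Sigma^*$, we have $\{{\rm Sym}^2W,l_b\}=W$, so the group it generates has an open orbit through $l_b$. The $m$-th powers of the elements of an open set span ${\rm Sym}^mW$.
\qed

\subsection{Proof of Theorem~\ref{thm:inv}}

Suppose that $\Phi\notin K$ is fixed by $T$. Double $n$, and replace $\Phi$ by the difference of its values on the two halves of the product. This new invariant is nonzero and changes sign when the halves are exchanged. So does the function $\psi'$ of Lemma~\ref{lem:wall}. We reach a contradiction by proving that $\psi'$ is constant.

Choose a generic point in the product of the phase spaces underlying $\J_{\gamma_0}$. Single out one factor $Y$, with coordinate $y$. Let $\mathfrak h$ be the Lie algebra of germs at $(0,y)$ whose prolonged Hamiltonian vector fields, acting on this factor alone, annihilate $\psi'$. It suffices to show that $\mathfrak h$ satisfies the hypotheses of Lemma~\ref{lem:lie}. Then $\dd\psi'$ vanishes along every factor, over a dense set of base points.

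\medskip\noindent{\it Step 1: functions of the roots lie in $\mathfrak h$.}
By Lemma~\ref{lem:form}, the fibres of $(z,y)\mapsto R(z)y$ are the trajectories of the Hamiltonian $\pm H(z)$ in the time $\log z$. On frames, $z$ is replaced by $ze^{\chi_h(u)}$, where $\chi_h(u)=\pm(u_j-u_i)$ and $i,j$ are the directions interchanged by $R_h$. By Lemma~\ref{lem:wall}(c), $\psi$ and $\psi'$ are therefore annihilated, for all $z$, by the prolonged field of $B_h^*H(ze^{\chi_h})$, acting on all factors at once. By (\ref{eq:H}) this field is
\[
\pm\sum_\zeta\frac{z}{\tilde\zeta(\tilde\zeta-z)}\,X_{\tilde\zeta},\qquad\tilde\zeta=e^{-\chi_h(u)}B_h^*\zeta,
\]
where $X_{\tilde\zeta}$ is the Hamiltonian field of $\tilde\zeta$ and the sum runs over the roots on all factors.

Take a nonconstant root on $Y$. At our generic point its value differs from those of all other roots, whether on $Y$ or on another factor. Multiply the field by a holomorphic function of $z$ and integrate round a small circle about this value. Only the chosen root contributes, with its positive multiplicity. It follows that every holomorphic function of $\tilde\zeta$ lies in $\mathfrak h$.

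The same argument applies to $\psi$. By Lemma~\ref{lem:wall}(b), $\mathfrak h$ therefore also contains all functions of the pull-backs ${\mathcal M}_{e_1}^*\tilde\zeta$ that live on $Y$. We call the functions on $Y$ of these two kinds {\it admissible}.

\medskip\noindent{\it Step 2: the admissible functions are connected and span $T_y^*Y$.}
Call a subspace {\it good} if it is spanned by the differentials along $Y$ of a connected family of admissible functions. The sum of two good subspaces that are not orthogonal is good. Below, $c\in\Z/d\Z$ runs over the levels belonging to $Y$. We use two facts.
\begin{itemize}
\item A monomial flip at $a$ sends each $v_{a,p}$ to some $-v_{a,p'}$ of the same level. If $a\in A$, it identifies the spaces $V_{A,c}$ of the two charts.
\item The form $\Omega$ of an edge pairs the vector indexed by $p$ at its head with those indexed by $p+\alpha$ and $p+\beta$ at its tail. In each level these pairs form a cycle of length $2\ell$. Here $\ell\geq2$, since $g>0$.
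\end{itemize}

Let $L\geq3$, so that two vertices are joined by at most one edge modulo $L$. By (i), $a_1$ and $a_2$ are adjacent. In the chart $\gamma_1$, Lemma~\ref{lem:roots} puts every $v_{a_1,p}$ and $v_{a_2,p}$ of level $c$ in a good subspace of $V_{A_2,c}$. The cycle links these subspaces, so $V_{A_2,c}$ is good.

Whenever $a_h$ is a new vertex, it is adjacent to $A_{h-1}$. Each of its vectors of level $c$ then pairs nontrivially with $V_{A_{h-1},c}$. By Lemma~\ref{lem:roots} and induction, $V_{[1,L-1],c}$ is good in the chart $\gamma_0$.

The map ${\mathcal M}_{e_1}$ is the reindexing $a\mapsto a+1$ followed by monomial flips at $L-1,\dots,1$. So the admissible functions of the second kind show that $V_{[2,L],c}$ is good as well. The edge between the vertices $1$ and $2$ links $V_{[1,L-1],c}$ with $V_{[2,L],c}$. The edge between $0$ and $1$ links it with $V_{[2,L],c+\delta}$. Hence the sum of all these spaces, which is $T_y^*Y$, is good.

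Now let $L=2$. Since $g>0$, Proposition~\ref{prop:dim} gives $\delta=\pm2$ and $\max(M,N)\geq3$. Both vertices are even. As above, $V_{\{1\},c}$ and $V_{\{2\},c}$ are good when nonzero. If $d\nmid2$, the two edges link $V_{\{1\},c}$ to the different levels $c$ and $c+\delta$, and we conclude as before.

If $d\mid2$, only one level belongs to $Y$. The pairing between the two vertices has the Fourier multiplier $\pm(\eta-\xi)(1+\xi^{-1}\eta^{-1})$. This is not identically zero, because $\max(M,N)\geq3$. Shifts of $p$ permute the levels, so the pairing is nonzero on each of them. Again $T_y^*Y$ is good.

In all cases the form on $T_y^*Y$ is nondegenerate. Every admissible function is therefore joined to the connected spanning family just found, and the whole admissible family is connected. We have also seen that every $R_h$ has a nonconstant root on $Y$.

\medskip\noindent{\it Step 3: the differentials span $\Sigma^*$ as well.}
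Fix $h$, and sum $\dd\log\tilde\zeta$ over the nonconstant roots of $R_h$ on $Y$, with multiplicities. The product of these roots is constant, so the sum is a nonzero multiple of $\chi_h$. The pairs $\{i,j\}$ with $\nu_i\neq\nu_j$ form a connected graph on $\{1,\dots,L\}$. A vector of $\Sigma$ annihilated by all the $\chi_h$ is thus a multiple of $\one$, and so is zero. Hence the $\chi_h$ span $\Sigma^*$.

Lemma~\ref{lem:lie} now applies to the admissible functions, with their values at $(0,y)$ subtracted. Therefore $\psi'$ is constant, which is the desired contradiction.
\qed

\end{document}
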